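\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title{A short proof of small gaps between configurations of prime polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Parshall's theorem that many translates of one large configuration in $\F_q[t]$ can be simultaneously prime. A single orthogonality computation supplies the sieve asymptotics, and a direct argument replaces the relative Szemer\'edi theorem. The only results quoted in the proof are Weil's estimate for primes in progressions and the density Hales--Jewett theorem.
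\end{abstract}

\maketitle

\section{Introduction}

The primes contain long arithmetic progressions, by the theorem of Green and Tao \cite{greentao}. They also contain bounded clusters of any size, by the refinement that Maynard \cite{maynard} and Tao made to the sieve of Goldston, Pintz and Y\i ld\i r\i m \cite{gpy}. Pintz \cite{pintz,pintz-patterns} showed that the clusters themselves occur in long arithmetic progressions. In $\F_q[t]$, the first of these results is due to L\^e \cite{le}, the second to Castillo, Hall, Lemke Oliver, Pollack and Thompson \cite{chlopt}, and the third to Parshall \cite{parshall}. See Kai \cite{kai} for the setting of affine curves.

A \emph{prime} of $\F_q[t]$ is a monic irreducible polynomial. A finite subset of $\F_q[t]$ is \emph{admissible} if it misses a residue class modulo every prime, and an \emph{$\ell$-configuration} is a set
\[
\mathcal{C}_\ell(f,g)=\{f+gh:\deg(h)<\ell\}.
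\]
Our purpose is to give a simpler proof of Parshall's main result \cite[Theorem 2]{parshall}.

\begin{thm}\label{headline}
For every $m\in\N$ there is $k_0(m)$ with the following property. Let $\mathcal{H}=\{h_1,\dots,h_k\}\subseteq\F_q[t]$ be admissible of size $k\ge k_0(m)$, and let $\ell\in\N$. Then for every large $n$ there are $f,g\in\F_q[t]$ with $g\ne0$ such that at least $m+1$ of the sets $h_j+\mathcal{C}_\ell(f,g)$ consist of primes of degree $n$.
\end{thm}

We obtain the same range of $k$ as \cite{parshall}. In particular, a numerical bound of Polymath \cite{polymath8b} permits $k_0(1)=54$, so the admissible set $\F_q^\times t^d$ yields \cite[Corollary 2]{parshall} as well.

\begin{cor}
Let $q\ge55$, $\ell\ge1$ and $d\ge0$. For some monomial $h$ of degree $d$, infinitely many pairs $f,g$ with $g\neq0$ make every element of $\mathcal{C}_\ell(f,g)$ and of $h+\mathcal{C}_\ell(f,g)$ prime.
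\end{cor}

The difficulty is that $k$ may not depend on $\ell$. The sieve that detects $m+1$ primes must use long divisor sums, while a pseudorandom measure must use sums whose length shrinks with $\ell$. Following Pintz, Parshall evaluates the first sieve by Fourier integrals and the zeta function, and proves by a second such computation that it concentrates on almost-primes. He then adapts L\^e's correlation estimates to a separate majorant and applies the relative Szemer\'edi theorem of Conlon, Fox and Zhao \cite{cfz}. Even in its streamlined form \cite{cfz-expo}, that theorem rests on a dense model theorem and a counting lemma.

We use none of these results. In Section \ref{density} we build the long sieve as the short sieve \emph{times a bounded function}, so no concentration estimate is needed. Both sieves are evaluated by Proposition \ref{indep}, which involves no integrals and no zeta function. In Section \ref{transference} we show directly that a configuration-free set lies mostly inside a dense set with few configurations, which is impossible. Section \ref{proofmain} joins the two parts.

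Several ingredients are borrowed. The multidimensional weights and the shape of the function $F$ below are those of Maynard and Tao. Expanding sieve weights in Ramanujan sums goes back to Selberg, and coefficient bounds like Lemma \ref{products} are familiar from the enveloping sieve \cite{rr,restriction}. Sieving out small primes by a separate factor is a standard device \cite{opera}. Lemma \ref{dual}, and its use through polynomial approximation, are adapted from the dual function estimates and weighted Cauchy--Schwarz arguments of \cite{greentao}. The proof of Theorem \ref{transfer} takes from \cite{cg,cfz} the idea of bounding one function at a time, and from the container method \cite{bms,st} the idea of enclosing a sparse set in a dense one.

\section{Setup}\label{setup}

For $\bi\in\N^k$, where $\N=\{1,2,\dots\}$, write $\abs{\bi}=i_1+\dots+i_k$. We need a number $\tau>0$ and a function $F:\N^k\to\R$, supported where $\tau\abs{\bi}<1/4$, such that
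\begin{equation}\label{crucial}
\tau\beta>m\alpha,\qquad\text{where}\qquad
\alpha=\sum_{\bi}F(\bi)^2,\qquad
\beta=\sum_{j=1}^k\ \sum_{(i_l)_{l\ne j}}\Big(\sum_{i_j}F(\bi)\Big)^2 .
\end{equation}
These exist once $k\ge e^{52m}$. Indeed, put $\gamma=\sum_{i\le k}1/i$, $\xi=\sum_{i\le k}1/i^2<2$ and $\tau=1/(13k\gamma)$. Let $F(\bi)=1/(i_1\cdots i_k)$ if $\max_j i_j\le k$ and $\abs{\bi}\le3k\gamma$, and let $F(\bi)=0$ otherwise. Then $\alpha\le\xi^k$. If $k-1$ coordinates are drawn independently, each taking the value $i\le k$ with probability $1/(\xi i^2)$, then by Markov's inequality their sum is at most $2k\gamma$ with probability at least $1/2$. In that event the remaining coordinate ranges over all of $1,\dots,k$. Hence $\beta\ge k\gamma^2\xi^{k-1}/2$, and $\tau\beta\ge\gamma\alpha/52>m\alpha$.

\begin{rem}
The range of $k$ in \cite{parshall} is given by $M_k>4m$, where $M_k$ is the supremum of $\sum_j\int(\int\tilde F\,dt_j)^2/\int\tilde F^2$ over nonzero square-integrable $\tilde F$ supported on the standard $k$-simplex. This condition also gives \eqref{crucial}. The ratio is continuous in $L^2$, so it exceeds $4m$ for some continuous $\tilde F$ supported in the open simplex. For $F(\bi)=\tilde F(4\tau\bi)$, Riemann sums show that $4\tau\beta/\alpha$ tends to this ratio as $\tau\to0$. Since $M_{54}>4$ by \cite[Theorem 23]{polymath8b}, and subsets of admissible sets are admissible, we may take $k_0(1)=54$.
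\end{rem}

Fix $q,m,k,F,\tau,\mathcal{H},\ell$, and then a sufficiently small $\rho>0$. Implied constants may depend on all of these, and $o(1)$ refers to $n\to\infty$. Let $\mathcal{P}$ be the set of primes; $p$ always denotes a prime, and divisors are monic. We write $\abs{f}=q^{\deg f}$, $\varphi$ for Euler's function, $\omega$ for the number of distinct prime factors, and $\G_r$ for the group of polynomials of degree less than $r$.

There are at most $q^i/i$ primes of degree $i$. This gives the first of the elementary bounds
\begin{equation}\label{elementary}
\prod_{\deg p\le z}\frac{\abs{p}}{\varphi(p)}\ll z,
\qquad\qquad
\sum_{\substack{d\text{ squarefree},\ \deg d\le z\\ (d,V)=1}}\frac1{\varphi(d)}\ge\frac{\varphi(V)}{\abs{V}}\,z
\end{equation}
for $z\ge1$, with an absolute constant. For the second, multiply the sum by $\abs{V}/\varphi(V)$ and expand in geometric series: the result includes $1/\abs{f}$ for every monic $f$ of degree at most $z$.

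We use the $W$-trick of \cite{greentao} with a very large modulus. Let $w$ be the largest integer with $q^w\le n/\sqrt{\log n}$, and set
\[
W=\prod_{\deg p\le w}p,\qquad P=\prod_{w<\deg p\le\rho^2n}p,\qquad R=\prod_{\rho^2n<\deg p\le n/2}p,\qquad Q=PR,\qquad \kappa=\frac{\varphi(W)}{\abs{W}}\,n .
\]
Then $\deg W\le2q^w=o(n)$, and $\abs{Q}/\varphi(Q)\ll\kappa$ by \eqref{elementary}. The benefit of this choice is that \emph{every} nonzero $\Delta$ of degree $O(n)$ satisfies
\begin{equation}\label{few}
\sum_{p\mid(\Delta,Q)}\frac1{\abs{p}}\ll\frac{n}{wq^w}=o(1).
\end{equation}
By admissibility there is a monic $b$ of degree $n$ with every $b+h_j$ coprime to $W$. Put
\[
N=n-\deg W,\qquad L_j(x)=Wx+b+h_j .
\]
As $x$ runs over $\G_N$, $L_j(x)$ runs over the monic polynomials of degree $n$ congruent to $b+h_j$ modulo $W$.

We quote two results.
\begin{itemize}
\item[(W)] If $\deg V\le n$ and $(a,V)=1$, then the number of primes of degree $n$ congruent to $a$ modulo $V$ is $q^n/(n\varphi(V))+O(q^{n/2})$, uniformly in $a$ and $V$. This is the usual consequence of Weil's theorem; see \cite[Theorem 4.8]{rosen}, whose proof gives the error $O(q^{n/2}(1+\deg V)/n)$.
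\item[(HJ)] For every $\delta>0$ there is $r$ such that each subset of $\G_r$ of density at least $\delta$ contains some $\mathcal{C}_\ell(f,g)$ with $g\ne0$. This is the density Hales--Jewett theorem \cite{fk} applied to digits in base $t^\ell$; see \cite[Proposition 1]{le}.
\end{itemize}

\section{The Density Argument}\label{density}

For a prime $p\mid Q$, a divisor $d\mid Q$, and a set $D$ of such divisors, define
\[
X_p(f)=\begin{cases}-1&\text{if }p\mid f,\\ 1/\varphi(p)&\text{otherwise,}\end{cases}
\qquad X_d=\prod_{p\mid d}X_p,\qquad X_D=\sum_{d\in D}X_d,\qquad \sigma(D)=\sum_{d\in D}\frac1{\varphi(d)} .
\]
Thus $X_p$ has mean zero modulo $p$, and $X_D(f)=\sigma(D)$ when $f$ is a prime of degree $n$. Our measure on $\G_N$ is the Selberg sieve
\begin{equation}\label{nu}
\nu(x)=\prod_{j=1}^k\frac{X_S(L_j(x))^2}{\sigma(S)},\qquad S=\{d\mid P:\deg d\le\rho n\}.
\end{equation}
Write $Z=\abs{P}/\varphi(P)$. Since $\rho$ is small, \eqref{elementary} with $z=\rho^2n$ and $V=W$ gives
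\begin{equation}\label{sizes}
\rho^2\kappa\le\sigma(S)\le Z\le\rho\kappa/2 .
\end{equation}
The aim of this section is to show that prime clusters carry a fixed proportion of $\nu$.

\begin{thm}\label{positivedensity}
There is $\delta>0$ such that, for every large $n$, some $J\subseteq\{1,\dots,k\}$ of size $m+1$ satisfies
\[
\E_{x\in\G_N}\,\nu(x)\prod_{j\in J}1_{\mathcal{P}}(L_j(x))\ge\delta .
\]
\end{thm}

Call a function $\Phi=\sum_{d\mid Q}\lambda_dX_d$ \emph{tame} if $\abs{\lambda_d}\ll3^{\omega(d)}$, uniformly in $n$ and $d$. Its \emph{mean} is $\langle\Phi\rangle=\lambda_1$, and its \emph{level} is the largest degree of a $d$ with $\lambda_d\ne0$. We state three facts, deduce the theorem, and then prove them.

\begin{lem}\label{products}
For any sets $D,D'$ of divisors of $Q$, the function $X_DX_{D'}/\kappa$ is tame with mean $\sigma(D\cap D')/\kappa$. Its level is at most the sum of the levels of $X_D$ and $X_{D'}$.
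\end{lem}

\begin{prop}\label{indep}
Let $\Phi_1,\Phi_2,\dots$ be a bounded number of tame functions.
\begin{enumerate}
\item[(a)] Uniformly over distinct triples $(a_i,c_i,j_i)\in(\G_\ell\setminus\{0\})\times\G_N\times\{1,\dots,k\}$,
\[
\E_{y\bmod Q}\prod_i\Phi_i\big(L_{j_i}(a_iy+c_i)\big)=\prod_i\langle\Phi_i\rangle+o(1).
\]
The same holds for the average over $y\in\G_r$ if the levels sum to at most $r$.
\item[(b)] If the levels sum to at most $\theta n$ for a fixed $\theta<1/2$, then for $1\le j\le k$,
\[
\kappa\,\E_{x\in\G_N}1_{\mathcal{P}}(L_j(x))\prod_{i\le k,\ i\ne j}\Phi_i(L_i(x))=\prod_{i\le k,\ i\ne j}\langle\Phi_i\rangle+o(1).
\]
\end{enumerate}
\end{prop}

\begin{prop}\label{blocks}
There are disjoint sets $D_i$ of divisors of $Q$, for $1\le i<1/(4\tau)$, such that $\sigma(D_i)=(\tau+o(1))\kappa$, the level of $X_{D_i}$ is at most $(i\tau+2\rho)n$, and $\abs{X_{D_i}(f)}\ll\abs{X_S(f)}$ for all $f$ of degree $n$.
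\end{prop}

\begin{proof}[Proof of Theorem \ref{positivedensity}]
Put $\Phi_{i,i'}=X_{D_i}X_{D_{i'}}/\kappa$ and consider the weight
\[
\Lambda(x)=\frac1{\kappa^k}\Big(\sum_{\bi}F(\bi)\prod_{j=1}^kX_{D_{i_j}}(L_j(x))\Big)^2
=\sum_{\bi,\bi'}F(\bi)F(\bi')\prod_{j=1}^k\Phi_{i_j,i_j'}(L_j(x)).
\]
The sums have boundedly many terms, so $0\le\Lambda\ll\nu$ by Proposition \ref{blocks} and \eqref{sizes}. By Lemma \ref{products}, $\Phi_{i,i'}$ is tame with mean $\tau1_{i=i'}+o(1)$. At primes of degree $n$ it takes the constant value $(\tau^2+o(1))\kappa$. The levels in each product sum to at most $(\tau\abs{\bi}+\tau\abs{\bi'}+4k\rho)n$, which for small $\rho$ is at most $\theta n$ with $\theta<1/2$. The two parts of Proposition \ref{indep} therefore give
\[
\E_{x\in\G_N}\Lambda(x)=\tau^k\alpha+o(1),\qquad
\E_{x\in\G_N}\Lambda(x)\sum_{j=1}^k1_{\mathcal{P}}(L_j(x))=\tau^{k+1}\beta+o(1).
\]
By \eqref{crucial}, the mean of $\Lambda(x)\big(\sum_j1_{\mathcal{P}}(L_j(x))-m\big)$ is $\gg1$. This function is $O(\nu(x))$, and it is positive only when at least $m+1$ of the $L_j(x)$ are prime. The pigeonhole principle now provides $J$.
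\end{proof}

\begin{proof}[Proof of Lemma \ref{products}]
The identity $X_p^2=1/\varphi(p)-(1-1/\varphi(p))X_p$ gives
\[
X_dX_{d'}=\sum_{e\mid(d,d')}\frac{\epsilon_{d,d',e}}{\varphi(e)}X_{[d,d']/e},
\qquad \abs{\epsilon_{d,d',e}}\le1,\quad \epsilon_{e,e,e}=1 .
\]
Given $e$ and $u=[d,d']/e$, there are at most $3^{\omega(u)}$ pairs $(d,d')$, because each prime of $u$ divides $d$ only, $d'$ only, or both. So the coefficient of $X_u$ in $X_DX_{D'}$ has size at most $3^{\omega(u)}\sum_{e\mid Q}1/\varphi(e)=3^{\omega(u)}\abs{Q}/\varphi(Q)\ll3^{\omega(u)}\kappa$. Finally, $\deg u\le\deg d+\deg d'$, and $u=1$ exactly when $d=d'=e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
(a) The $i$th linear form is $Wa_iy+b_i$, where $b_i=L_{j_i}(c_i)$. We claim that
\[
\Delta=\prod_{i<i'}(a_ib_{i'}-a_{i'}b_i)\ne0 .
\]
The $b_i$ are monic and their prime factors have degree greater than $w\geq\ell$. So $a_ib_{i'}=a_{i'}b_i$ forces $a_i=a_{i'}$ and $b_i=b_{i'}$. As every $h_j$ has smaller degree than $W$, the two triples then coincide. This proves the claim.

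Expand each $\Phi_i$. By the Chinese remainder theorem, the average of $\prod_iX_{d_i}(Wa_iy+b_i)$ is the product over $p\mid Q$ of the local averages
\[
e_p(B)=\E_{y\bmod p}\prod_{i\in B}X_p(Wa_iy+b_i),\qquad B=\{i:p\mid d_i\}.
\]
Each form permutes the residues modulo $p$, so $e_p(B)=0$ if $\abs{B}=1$. If $\abs{B}\ge2$, bound two factors using $\abs{X_p(f)}\le1_{p\mid f}+2/\abs{p}$ and the rest by $1$. Two forms have a common zero modulo $p$ only if $p\mid\Delta$, so $\abs{e_p(B)}\le1_{p\mid\Delta}/\abs{p}+8/\abs{p}^2$. The term in which every $d_i=1$ is $\prod_i\langle\Phi_i\rangle$. By tameness and \eqref{few}, all other terms together contribute
\[
\ll\prod_{p\mid Q}\Big(1+\sum_{\abs{B}\ge2}3^{\abs{B}}\abs{e_p(B)}\Big)-1
\le\exp\Big(O\Big(\sum_{p\mid(\Delta,Q)}\frac1{\abs{p}}+\sum_{\deg p>w}\frac1{\abs{p}^2}\Big)\Big)-1=o(1).
\]
If the levels sum to at most $r$, each term is periodic modulo a divisor of $Q$ of degree at most $r$. Its averages over $\G_r$ and modulo $Q$ are then equal.

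(b) We compare $\kappa1_{\mathcal{P}}$ with the tame function
\[
\Theta(f)=\sum_{d\mid Q}X_d(f)=\frac{\abs{Q}}{\varphi(Q)}1_{(f,Q)=1},
\]
which has mean $1$. For $d\mid Q$ with $\deg d\le n/2$ and any $a$, we have
\[
\kappa\,\E_{x\in\G_N}1_{\mathcal{P}}(L_j(x))1_{d\mid x-a}
=\E_{x\bmod Q}\,\Theta(L_j(x))1_{d\mid x-a}+O(n\abs{W}q^{-n/2}).
\]
Indeed, both averages vanish unless $(L_j(a),d)=1$. In that case the second equals $1/\varphi(d)$, and the formula is (W) with modulus $Wd$.

Expand $\prod_{i\ne j}\Phi_i(L_i(x))$ into at most $(n+1)^kq^{\theta n}$ multiples of functions $\prod_iX_{d_i}(L_i(x))$. Such a function is periodic modulo the least common multiple $d$ of the $d_i$. Its absolute values sum to at most $2^{\omega(d)}$ over a period, since $\sum_{f\bmod p}\abs{X_p(f)}=2$. Its coefficient is $O(3^{k\omega(d)})$, and $\omega(d)\le n/w=o(n)$. So replacing $\kappa1_{\mathcal{P}}$ by $\Theta$, and $\G_N$ by the residues modulo $Q$, costs at most $q^{(\theta-1/2+o(1))n}=o(1)$. Now apply (a).
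\end{proof}

\begin{proof}[Proof of Proposition \ref{blocks}]
Choose a random divisor $d$ of $P$ with probability $1/(Z\varphi(d))$. Each $p\mid P$ divides $d$ with probability $1/\abs{p}$, so the expected degree of $d$ is at most $\rho^2n$. Markov's inequality gives $\sigma(S)\ge(1-\rho)Z$.

List the divisors $e\ne1$ of $R$ in order of degree, and give $e$ the mass $\sigma(S)/\varphi(e)$, which is uniformly $o(\kappa)$. For $\rho\le u\le1/2$, \eqref{elementary} with $V=WP$ and \eqref{sizes} show that those of degree at most $un$ have total mass at least
\[
\sigma(S)\Big(\frac{u\kappa}{Z}-1\Big)\ge(1-\rho)u\kappa-Z\ge(u-\rho)\kappa .
\]
Cut the list into blocks so that $E_1\cup\dots\cup E_i$ is the shortest initial segment of mass at least $i\tau\kappa$. Then $E_i$ has mass $(\tau+o(1))\kappa$, and its members have degree at most $(i\tau+\rho)n$. The sets $D_i=\{de:d\in S,\ e\in E_i\}$ are disjoint and have the first two required properties.

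For the third, note that $X_{D_i}=X_SX_{E_i}$. A polynomial $f$ of degree $n$ is divisible by at most $\rho^{-2}$ primes of $R$, so by \eqref{sizes},
\[
\abs{X_{E_i}(f)}\le\prod_{p\mid R}\big(1+\abs{X_p(f)}\big)\le2^{1/\rho^2}\frac{\abs{R}}{\varphi(R)}\ll\frac{\kappa}{Z}\ll1. \qedhere
\]
\end{proof}

\section{The Transference Argument}\label{transference}

Write $\G_\ell=\{a_0,\dots,a_K\}$ with $a_0=0$, and put $Y=\G_{N-\ell}$, so that $a_iY\subseteq\G_N$. In this section $x$ ranges over $\G_N$, the variables $y,y_r,v,v_j$ range over $Y$, and $\E$ without a subscript averages over all variables present.

\begin{defn}
A function $\nu:\G_N\to[0,\infty)$ is \emph{$\ell$-pseudorandom} if $\norm{\nu}_\infty\le q^{o(N)}$ and
\begin{equation}\label{forms}
\E_y\prod_{(a,c)\in\Sigma}\nu(ay+c)=1+o(1)
\end{equation}
uniformly over sets $\Sigma\subseteq(\G_\ell\setminus\{0\})\times\G_N$ of size at most $K2^K$.
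\end{defn}

Taking $a=1$ and splitting $\G_N$ into cosets of $Y$, we see that such a function also satisfies
\begin{equation}\label{shifts}
\E_x\prod_{c\in C}\nu(x+c)=1+o(1)\qquad\text{uniformly for }C\subseteq\G_N,\ \abs{C}\le2^K .
\end{equation}

\begin{thm}\label{transfer}
Let $\nu$ be $\ell$-pseudorandom and fix $\delta>0$. For large $N$, every $A\subseteq\G_N$ with $\E\,\nu1_A\ge\delta$ contains some $\mathcal{C}_\ell(x,y)$ with $y\ne0$.
\end{thm}

We count configurations by
\[
T(\psi_0,\dots,\psi_K)=\E\prod_{i=0}^K\psi_i(x+a_iy).
\]
A \emph{dual function} is a function $\mathcal{D}(x)=\E_y\prod_{i=1}^K\psi_i(x+a_iy)$ in which each $\psi_i$ satisfies either $0\le\psi_i\le1$ or $0\le\psi_i\le\nu$. By \eqref{forms}, $0\le\mathcal{D}\le2$ everywhere for large $N$. We need two lemmas, of which the first is the standard averaged form of (HJ).

\begin{lem}\label{dense}
For every $\delta>0$ there is $c(\delta)>0$ such that, for large $N$, every $\chi:\G_N\to[0,1]$ with $\E\chi\ge\delta$ has $T(\chi,\dots,\chi)\ge c(\delta)$.
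\end{lem}

\begin{lem}\label{dual}
For fixed $M\ge0$, we have $\E\,(\nu-1)\mathcal{D}_1\cdots\mathcal{D}_M=o(1)$ uniformly over dual functions $\mathcal{D}_1,\dots,\mathcal{D}_M$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{transfer}]
Suppose that $A$ is a counterexample, and let $\psi=\nu1_A$. Fix $\eta>0$ smaller than both $c(\delta/2)$ and $\delta/(4K)$, and put $\lambda_i=\eta^{i-K-1}$. We replace the arguments of $T(\psi,\dots,\psi)$ by bounded functions, one at a time. For $i=0,\dots,K$ in turn, define
\[
\mathcal{D}_i(x)=\E_y\prod_{j<i}\chi_j\big(x+(a_j-a_i)y\big)\prod_{j>i}\psi\big(x+(a_j-a_i)y\big),
\qquad \chi_i=e^{-\lambda_i\mathcal{D}_i}.
\]
Each $\mathcal{D}_i$ is a dual function, since the differences $a_j-a_i$ with $j\neq i$ run over $\G_\ell\setminus\{0\}$. Let $T_i=T(\chi_0,\dots,\chi_{i-1},\psi,\dots,\psi)$. Only $y=0$ contributes to $T_0$, so $T_0\le\norm{\nu}_\infty^{K+1}/\abs{Y}=o(1)$. Translating $x$ and using $ze^{-\lambda z}\le1/\lambda$, we have
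\[
T_i=\E\,\psi\mathcal{D}_i,\qquad T_{i+1}=\E\,\chi_i\mathcal{D}_i\le1/\lambda_i .
\]
Now let $\chi=\chi_0\cdots\chi_K=\exp(-\sum_i\lambda_i\mathcal{D}_i)$. This function has few configurations, as $T(\chi,\dots,\chi)\le T_{K+1}\le\eta$. It also retains most of $\psi$, since $e^{-z}\ge1-z$ gives
\[
\E\,\nu\chi\ge\E\,\psi\chi\ge\delta-\sum_{i=0}^K\lambda_iT_i\ge\delta-K\eta-o(1).
\]
Approximate $e^{-z}$ uniformly by polynomials on the fixed interval $[0,2\sum_i\lambda_i]$. Since $\E\abs{\nu-1}\le2+o(1)$, Lemma \ref{dual} gives $\E\,(\nu-1)\chi=o(1)$. Hence $\E\chi\ge\delta/2$ for large $N$, which contradicts Lemma \ref{dense}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dense}]
We use the averaging argument of Varnavides, as in \cite{le}. Take $r$ from (HJ) for density $\delta/4$. The set $B=\{\chi\ge\delta/2\}$ has density at least $\delta/2$. So for at least a proportion $\delta/4$ of the pairs $(x,z)\in\G_N\times\G_{N-r}$, the set $\{u\in\G_r:x+uz\in B\}$ has density at least $\delta/4$, and thus contains some $\mathcal{C}_\ell(f,g)$ with $g\ne0$. A single choice of $(f,g)$ serves a proportion at least $\delta q^{-2r}/4$ of all pairs. Since $\deg g\le r-\ell$, the map $(x,z)\mapsto(x+fz,gz)$ is an injection into $\G_N\times Y$, and it sends these pairs to configurations in $B$. We may therefore take $c(\delta)=(\delta/2)^{K+1}\delta q^{-3r}/4$.
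\end{proof}

\begin{proof}[Proof of Lemma \ref{dual}]
Let $\mathcal{D}_r$ be formed from functions $0\le\psi_{r,i}\le\nu_{r,i}$, where $\nu_{r,i}\in\{1,\nu\}$. Put $U_0=\nu(x)-1$, and for $1\le i\le K$ put
\[
U_i=\prod_{r=1}^M\psi_{r,i}\big(x+a_i(y+y_r)\big),\qquad
V_i=\prod_{r=1}^M\nu_{r,i}\big(x+a_i(y+y_r)\big).
\]
The quantity to be estimated is $I_0=\E\,U_0U_1\cdots U_K$. For $j\ge1$, both $U_j$ and $V_j$ are invariant under the group of translations $(x,y)\mapsto(x-a_jv,y+v)$, and we use this to remove $U_j$ by Cauchy--Schwarz. Define
\[
\partial_j\Psi(x,y)=\Psi(x,y)\,\Psi(x-a_jv_j,y+v_j),
\]
write $\partial_B$ for the composition of the $\partial_j$ with $j\in B$, and let $[j]=\{1,\dots,j\}$. Set
\[
I_j=\E\Big[\partial_{[j]}U_0\prod_{1\le i\le j}\partial_{[j]\setminus\{i\}}V_i\prod_{i>j}\partial_{[j]}U_i\Big].
\]
Write the integrand of $I_{j-1}$ as $(\partial_{[j-1]}U_j)\Psi$, and let $\overline\Psi$ be the average of $\Psi$ over the $j$th group of translations. By invariance, $I_{j-1}=\E\,(\partial_{[j-1]}U_j)\overline\Psi$ and $I_j=\E\,(\partial_{[j-1]}V_j)\partial_j\Psi=\E\,(\partial_{[j-1]}V_j)\overline\Psi^2$. Since $0\le U_j\le V_j$, we obtain
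\[
I_{j-1}^2\le\big(\E\,\partial_{[j-1]}V_j\big)\,I_j .
\]
It remains to show that $\E\,\partial_{[j-1]}V_j=1+o(1)$ and $I_K=o(1)$.

Call $(v_1,\dots,v_K)$ \emph{generic} if, for each $0\le i\le K$, the sums $\sum_{j\in B}(a_i-a_j)v_j$ with $B\subseteq[K]\setminus\{i\}$ are distinct. The other tuples have density $O(1/\abs{Y})$ and all our integrands are at most $q^{o(N)}$ in size, so we may ignore them. Fix a generic tuple, and fix $x$ and $y$. Each of the functions
\[
\partial_{[j-1]}V_j\qquad\text{and}\qquad\prod_{i=1}^K\partial_{[K]\setminus\{i\}}V_i
\]
is then a product of $M$ factors. The $r$th factor is a product of at most $K2^{K-1}$ terms $\nu(ay_r+c)$ with distinct pairs $(a,c)$, and it involves no other $y_{r'}$. By \eqref{forms}, applied to each $y_r$ separately, both functions have average $1+o(1)$ over $y_1,\dots,y_M$. This proves the first claim, and shows that
\[
I_K=\E\,\partial_{[K]}U_0+o\big(\E\abs{\partial_{[K]}U_0}\big)+o(1).
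\]
For a generic tuple, $\partial_{[K]}U_0$ is a product of $2^K$ distinct translates of $\nu-1$. Expanding and using \eqref{shifts}, its average over $x$ is $(1-1)^{2^K}+o(1)=o(1)$. The same expansion with $\nu+1$ shows that its absolute value has average $O(1)$. Thus $I_K=o(1)$.
\end{proof}

\section{Proof of Theorem 1}\label{proofmain}

Take $\rho$ small enough for Section \ref{density}, with $\rho\le1/(4kK2^K)$. We first check that the measure \eqref{nu} is $\ell$-pseudorandom. By Lemma \ref{products} and \eqref{sizes}, $X_S^2/\sigma(S)$ is tame with mean $1$ and level at most $2\rho n$. The product in \eqref{forms} contains at most $kK2^K$ such factors, whose levels sum to at most $n/2\le N-\ell$. So \eqref{forms} is a case of Proposition \ref{indep}(a). Also $\sigma(S)\ge1$, and for $f$ of degree $n$,
\[
\abs{X_S(f)}\le\prod_{p\mid P}\big(1+\abs{X_p(f)}\big)\le2^{n/w}Z\le2^{n/w}n .
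\]
Hence $\norm{\nu}_\infty\le q^{o(N)}$.

For large $n$, take $J$ from Theorem \ref{positivedensity}, and let $A$ be the set of $x\in\G_N$ for which $L_j(x)$ is prime for all $j\in J$. By Theorem \ref{transfer}, $A$ contains some $\mathcal{C}_\ell(x,y)$ with $y\ne0$. Put $f=Wx+b$ and $g=Wy\ne0$. For each of the $m+1$ indices $j\in J$, the set
\[
h_j+\mathcal{C}_\ell(f,g)=L_j\big(\mathcal{C}_\ell(x,y)\big)
\]
consists of primes of degree $n$. \qed

\section{Concluding Remarks}

The parameter $\ell$ affects the sieve only through $\rho$. Decreasing $\rho$ increases the constant in $\Lambda\ll\nu$, and so decreases $\delta$, but it has no effect on \eqref{crucial}. This is why $k$ depends on $m$ alone.

Condition \eqref{forms} asks for more than the linear forms condition of \cite{cfz}, since it averages over one variable and is uniform in the shifts. Theorem \ref{transfer} therefore does not recover the general result of that paper. In $\F_q[t]$ the stronger condition needs no extra work, because (W) allows a modulus $W$ large enough for \eqref{few}.

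\end{document}
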